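\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Backward orbits and limit laws of\\ inhomogeneous smoothing transforms}
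\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alsmeyer and Meiners determined the non-negative solutions to $X\stackrel{d}{=}C+\sum_{i\geq1}T_iX_i$ for a given non-negative sequence $(C,T_1,T_2,\ldots)$. We drop the requirement that the law be the same on both sides and solve the system $X^{(n)}\stackrel{d}{=}C+\sum_{i\geq1}T_iX_i^{(n+1)}$, $n\geq0$. Its solutions comprise the fixed points and cycles of the smoothing transform and, for finitely many summands, all limit laws of its iterates with arbitrary initial data. We obtain a spectral representation of all solutions without any moment assumption. For non-lattice weights it shows that every tight two-sided orbit is a fixed point. Under two mild conditions, we identify the solutions as superpositions of (semi)stable laws of different indices, weighted by martingale limits. Counterexamples show that neither condition can be dropped, even if Seneta--Heyde limits are admitted as weights.
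\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(C,T)=(C,T_1,T_2,\ldots)$ be a sequence of non-negative random variables. The associated smoothing transform $\Sm$ maps a distribution $P$ on $[0,\infty)$ to the law of $C+\sum_{i\geq1}T_iX_i$, where the $X_i$ are i.i.d.\ with law $P$ and independent of $(C,T)$. This paper is about the sequences $(P_n)_{n\geq0}$ of probability distributions on $[0,\infty)$ with $P_n=\Sm P_{n+1}$. In terms of random variables,
\begin{equation}\label{eq:system}
X^{(n)}\stackrel{d}{=}C+\sum_{i\geq1}T_iX_i^{(n+1)}\qquad(n\geq0).
\end{equation}
We call such a sequence a \emph{backward orbit} and write $\B(C,T)$ for the set of all of them. The constant backward orbits are the fixed points of $\Sm$. In the language of Aldous and Bandyopadhyay \cite{AB}, we ask for all recursive tree processes rather than the invariant ones.

Here are three situations which lead to \eqref{eq:system}.

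\begin{example}[Limit laws of recursions on trees]\label{ex:limits}
Run the linear recursion on a tree of height $n$, starting from i.i.d.\ values with law $Q_n$ at the leaves. The value at the root has law $\Sm^nQ_n$. As $Q_n$ may depend on $n$, a limit of these laws need not be a fixed point. If only finitely many $T_i$ are positive, the possible limits are exactly the first terms of backward orbits.
\end{example}

\begin{example}[Cycles and domains of attraction]\label{ex:cycles}
A list of the fixed points does not tell whether $\Sm$ has cycles, or where a tight orbit $(\Sm^nP)_{n\geq0}$ accumulates. Both are questions about solutions to \eqref{eq:system} that are indexed by $n\in\Z$.
\end{example}

\begin{example}[Splitting in two]\label{ex:split}
If $C=0$ and $T=(1/2,1/2,0,\ldots)$, the fixed points are the point masses, whereas the first terms of backward orbits are all infinitely divisible laws on $[0,\infty)$. A description of $\B(C,T)$ is thus a L\'evy--Khintchine formula for the smoothing transform. It will look quite different when the splitting is random, say uniform.
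\end{example}

We identify distributions with their Laplace transforms, for which \eqref{eq:system} reads
\begin{equation}\label{eq:FE}
\psi_n(t)=\E\, e^{-tC}\prod_{i\geq1}\psi_{n+1}(tT_i)\qquad(t\geq0,\ n\geq0).
\end{equation}
Let $N$ be the number of positive $T_i$, taken to be the first ones, and put $m(\theta):=\E\sum_{i=1}^NT_i^\theta$.

The constant solutions are well understood. The homogeneous case $C=0$ is treated in \cite{DL,Liu,ABM}, among others. Alsmeyer and Meiners \cite{AM} showed that a fixed point exists iff the series $W^*$ in \eqref{eq:W*} below is almost surely finite, and that the fixed points then correspond bijectively to the homogeneous ones. Their Theorem 8.1 assumes a \emph{characteristic exponent}, that is, an $\alpha\in(0,1]$ with $m(\beta)>m(\alpha)=1$ for $0\leq\beta<\alpha$. It also assumes either that $m'(\alpha)\in(-\infty,0)$ and $\sum_iT_i^\alpha\in L\log L$, or that $N<\infty$ and $m(\beta)<\infty$ for some $\beta<\alpha$. For non-lattice weights it states that the fixed points are
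\begin{equation}\label{eq:AM}
\psi(t)=\E\exp\big(-tW^*-ht^\alpha W_\alpha\big),\qquad h\geq0.
\end{equation}
Here $W_\alpha$ is a fixed point for the weights $T_i^\alpha$; under the first alternative it is the limit of the additive martingale. Later work has dealt with the boundary case \cite{BK,AMal} and with real, complex and multivariate equations \cite{AM2,IM,MM}. All of these papers concern fixed points, and we know of no description of the non-constant solutions. The closest relative is the work of Hamel and Nadirashvili \cite{HN} on the Fisher--KPP equation. They construct entire solutions by superposing travelling fronts according to a measure and prove a partial converse.

Our main result extends \eqref{eq:AM} to all of $\B(C,T)$. In the non-lattice case it says that the solutions to \eqref{eq:FE} are
\begin{equation}\label{eq:intro_main}
\psi_n(t)=\E\exp\Big(-tW^*-\int_\Theta m(\theta)^{-n}\,t^\theta\,W_\theta\,\rho(\dd\theta)\Big),
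\end{equation}
where $\Theta\subseteq(0,1]$ is an explicit interval and $\rho$ is a deterministic measure. In these coordinates $\Sm$ becomes the linear map $\rho\mapsto m\rho$, and \eqref{eq:AM} is the case $\rho=h\delta_\alpha$.

We proceed as follows. Section \ref{sec:model} fixes the notation, and Section \ref{sec:disintegration} carries the existence criterion and the correspondence of \cite{AM} over to backward orbits. Section \ref{sec:spectral} represents every backward orbit by random spectral measures, without moment assumptions (Theorem \ref{thm:spectral}). The support of these measures is located in Section \ref{sec:support}, and Section \ref{sec:description} contains the main result (Theorem \ref{thm:main}). Section \ref{sec:necessity} shows that its assumptions cannot be removed. We return to the examples in Section \ref{sec:applications} and close with some remarks on what remains open.

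\section{The weighted branching model}\label{sec:model}

We use the model and notation of \cite{AM}. To each vertex $v$ of $\V:=\bigcup_{n\geq0}\N^n$ attach an independent copy $(C(v),T(v))$ of $(C,T)$, the copy at the root $\varnothing$ being $(C,T)$ itself. Put $\bT:=(T(v))_{v\in\V}$, $L(\varnothing):=1$ and $L(vi):=L(v)T_i(v)$. The generation of $v$ is $|v|$. Sums and products over vertices extend over those with $L(v)>0$ only. The $\sigma$-algebra $\A_n$ is generated by the $(C(v),T(v))$ with $|v|<n$. If $Y$ is a function of the weighted tree, then $[Y]_v$ is the same function of the subtree rooted at $v$. Let
\begin{equation}\label{eq:W*}
W_n^*:=\sum_{|v|<n}L(v)C(v),\qquad W^*:=\lim_{n\to\infty}W_n^*,
\end{equation}
so that $W^*=C+\sum_iT_i[W^*]_i$. The intensity measure of the weights is $\pi:=\E\sum_{i=1}^N\delta_{T_i}$, and $m(\theta)=\int a^\theta\,\pi(\dd a)$. We allow $N=\infty$ unless stated otherwise. The letter $K$ denotes finite constants which may change from line to line.

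\section{Disintegration}\label{sec:disintegration}

Let $\K$ be the cone of all families $\Phi=(\Phi_n(t))_{n\geq0,\,t>0}$ of finite, non-negative, $\bT$-measurable random variables which are continuous in $t$ and satisfy
\begin{equation}\label{eq:cone}
\Phi_n(t)=\sum_{i=1}^N[\Phi_{n+1}]_i(tT_i)\quad\text{almost surely}\qquad(n\geq0,\ t>0).
\end{equation}
The next result and its proof are adapted from Sections 3 and 4 of \cite{AM}.

\begin{theorem}\label{thm:disintegration}
$\B(C,T)\neq\emptyset$ iff $W^*<\infty$ almost surely. In this case
\begin{equation}\label{eq:disintegration}
\psi_n(t)=\E\exp(-tW^*-\Phi_n(t))
\end{equation}
defines a bijection between $\B(C,T)$ and the set of those $\Phi\in\K$ for which each $e^{-\Phi_n}$ is almost surely the Laplace transform of a probability distribution on $[0,\infty)$.
\end{theorem}

\begin{proof}
Let $(\psi_n)\in\B(C,T)$. By \eqref{eq:FE},
\[
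M_{n,k}(t):=e^{-tW_k^*}\prod_{|v|=k}\psi_{n+k}(tL(v)),\qquad k\geq0,
\]
is a bounded martingale. Almost surely it converges for all rational $t>0$, hence for all $t>0$. The limit $M_n$ is the Laplace transform of a possibly defective law, and $\E M_n(t)=\psi_n(t)$. Letting $t\downarrow0$ shows that this law is proper. Thus $0<M_n(t)\leq e^{-tW^*}$, and $W^*<\infty$ almost surely. Consequently
\begin{equation}\label{eq:Phi_limit}
e^{-\Phi_n(t)}:=e^{tW^*}M_n(t)=\lim_{k\to\infty}\prod_{|v|=k}\psi_{n+k}(tL(v))
\end{equation}
is also the transform of a proper law. Fatou's lemma gives ``$\geq$'' in \eqref{eq:cone}, that is, $M_n(t)\leq e^{-tC}\prod_i[M_{n+1}]_i(tT_i)$. Both sides have mean $\psi_n(t)$, so equality holds.

Conversely, let $W^*<\infty$ and let $\Phi$ be as in the statement, for instance $\Phi=0$. Then \eqref{eq:cone} shows that \eqref{eq:disintegration} solves \eqref{eq:FE} and that $M_{n,k}(t)=\E[\exp(-tW^*-\Phi_n(t))\,|\,\A_k]$. Hence \eqref{eq:Phi_limit} recovers $\Phi$ from $(\psi_n)$.
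\end{proof}

We call $\Phi$ the \emph{exponent} of the orbit. The set of exponents does not depend on $C$, as long as $W^*<\infty$.

\section{A spectral representation}\label{sec:spectral}

From now on we assume that
\begin{gather}
\E N>1,\tag{A1}\label{A1}\\
\pi\text{ is not concentrated at one point.}\tag{A2}\label{A2}
\end{gather}
If \eqref{A1} fails, the tree is finite or does not branch. If \eqref{A2} fails, all positive weights equal one constant, and the problem concerns unweighted sums of i.i.d.\ variables as in Example \ref{ex:split}.

Fix $b\in\supp\pi$ and let $\HH$ be the closed subgroup of $\R_{>0}$ generated by the ratios $a/b$, $a\in\supp\pi$. Either $\HH=\R_{>0}$, which we call the \emph{non-lattice case}, or $\HH=r^\Z$ for some $r>1$. By an \emph{endogenous measure} we mean a finite, $\bT$-measurable random measure $\W$ on
\[
\mathsf E:=\{(\lambda,\theta)\in(0,\infty)\times(0,1]:\lambda m(\theta)\leq1\}
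\]
such that
\begin{equation}\label{eq:endogenous}
\W(\dd\lambda,\dd\theta)=\sum_{i=1}^N\lambda T_i^\theta\,[\W]_i(\dd\lambda,\dd\theta)\quad\text{almost surely.}
\end{equation}
Note that $\lambda$ is bounded on $\mathsf E$, because $m(\theta)\geq\int(1\wedge a)\,\pi(\dd a)>0$.

\begin{theorem}\label{thm:spectral}
Assume \eqref{A1} and \eqref{A2}, and let $\Phi$ be the exponent of a backward orbit. There is a unique family $(\W_t)_{t>0}$ of endogenous measures with $\W_{st}=\W_t$ for $s\in\HH$ such that, almost surely,
\begin{equation}\label{eq:spectral}
\Phi_n(t)=\int\lambda^nt^\theta\,\W_{b^{-n}t}(\dd\lambda,\dd\theta)\qquad(n\geq0,\ t>0).
\end{equation}
Moreover, $\W_t\leq K\W_{t'}$ for all $t,t'$, with $K$ depending only on $\HH$. In the non-lattice case $\W_t=\W$ does not depend on $t$, and if $W^*<\infty$ almost surely, then \eqref{eq:spectral} is a bijection between $\B(C,T)$ and the set of endogenous measures.
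\end{theorem}

We refer to the $\W_t$ as the \emph{spectral measures} of the orbit. Arguments of Choquet--Deny type are a standard tool for fixed points; in \cite{AMal} they are applied to the mean of the exponent. Here that mean may be infinite, so we work path by path. This is made possible by the following two lemmata on the deterministic operator
\[
(\Pi\Phi)_n(t):=\int\Phi_{n+1}(ta)\,\pi(\dd a).
\]

\begin{lemma}\label{lem:super}
If $\Phi\in\K$, then $(\Pi\Phi)_n(t)\leq\Phi_n(t)$ almost surely for each $n$ and $t$.
\end{lemma}

\begin{proof}
Fix $s>0$. Put $f_n(t):=1-\E e^{-s\Phi_n(t)}$ and $F_k(n,t):=\sum_{|v|=k}f_{n+k}(tL(v))$. By \eqref{eq:cone},
\[
\prod_{|v|=k}\big(1-f_{n+k}(tL(v))\big)=\E\big[e^{-s\Phi_n(t)}\,\big|\,\A_k\big]\longrightarrow e^{-s\Phi_n(t)}.
\]
Since $1-\prod(1-x_i)\leq\sum x_i\leq-\sum\log(1-x_i)$ for $x_i\in[0,1]$, almost surely
\begin{equation}\label{eq:sandwich}
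1-e^{-s\Phi_n(t)}\leq\liminf_{k\to\infty}F_k(n,t)\leq\limsup_{k\to\infty}F_k(n,t)\leq s\Phi_n(t).
\end{equation}
Let $\varepsilon\in(0,1)$, $l\in\N$ and $\pi_l:=\E\sum_{i=1}^{N\wedge l}\delta_{T_i}$. For $x_1,\ldots,x_l\in[0,\varepsilon]$ we have $1-\prod(1-x_i)\geq(1-\varepsilon)^l\sum x_i$. Therefore
\[
f_n(t)=\E\Big[1-\prod_i\big(1-f_{n+1}(tT_i)\big)\Big]\geq(1-\varepsilon)^l\int\varepsilon\wedge f_{n+1}(ta)\,\pi_l(\dd a).
\]
Sum this inequality over generation $k$. As $x\mapsto\varepsilon\wedge x$ is subadditive,
\[
F_k(n,t)\geq(1-\varepsilon)^l\int\varepsilon\wedge F_k(n+1,ta)\,\pi_l(\dd a).
\]
Now \eqref{eq:sandwich}, Fubini's theorem and Fatou's lemma give
\[
s\Phi_n(t)\geq(1-\varepsilon)^l\int\varepsilon\wedge\big(1-e^{-s\Phi_{n+1}(ta)}\big)\,\pi_l(\dd a)\quad\text{almost surely.}
\]
Divide by $s$, and let $s\downarrow0$, $\varepsilon\downarrow0$ and $l\to\infty$ along sequences, in this order.
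\end{proof}

Let $\K_0$ consist of those $\Phi\in\K$ for which $\Phi_n(t)$ is non-decreasing and $\Phi_n(t)/t$ is non-increasing in $t$. Exponents are concave and non-negative, so they belong to $\K_0$. A \emph{difference operator} is a map of the form $\Delta u(t)=\sum_{l=1}^kc_lu(t_lt)$ with $c_l\in\R$ and $t_l>0$.

\begin{lemma}\label{lem:invariance}
The operator $I-\Pi$ maps $\K_0$ into itself. If $\Phi\in\K_0$ and $\Delta\Phi\geq0$ for a difference operator $\Delta$, then $\Delta(I-\Pi)\Phi\geq0$.
\end{lemma}

\begin{proof}
Let $\Phi\in\K_0$. Then $\Pi\Phi$ inherits both monotonicity properties. It is finite by Lemma \ref{lem:super}, hence continuous, and it satisfies \eqref{eq:cone} by Fubini's theorem. So $(I-\Pi)\Phi\in\K$, again by Lemma \ref{lem:super}. If $\Delta\Phi\geq0$, then $\Delta\Phi\in\K$, and the same lemma gives $\Delta(I-\Pi)\Phi=(I-\Pi)\Delta\Phi\geq0$. The choices $\Delta u(t)=u(st)-u(t)$ and $\Delta u(t)=su(t)-u(st)$ with rational $s>1$ show that $(I-\Pi)\Phi\in\K_0$.
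\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Fix a realisation of $\bT$ outside a null set, and put
\[
U(j,n,t):=\big((I-\Pi)^j\Phi\big)_n(t).
\]
This is a non-negative function on the commutative semigroup $\N_0^2\times\R_{>0}$, with product $(j,n,t)(j',n',t')=(j+j',n+n',tt')$ and unit $e=(0,0,1)$. Let $\hat\pi$ be the sum of $\delta_{(1,0,1)}$ and the image of $\pi$ under $a\mapsto(0,1,a)$. Then
\begin{equation}\label{eq:harmonic}
U(g)=\int U(gg')\,\hat\pi(\dd g').
\end{equation}
By Lemma \ref{lem:invariance}, $(1\wedge s)U(j,n,t)\leq U(j,n,st)\leq(1\vee s)U(j,n,t)$. Inserted in \eqref{eq:harmonic}, this gives $U(j+1,n,t)\leq U(j,n,t)$ and $U(j,n+1,t)\leq KU(j,n,t)$. Hence
\begin{equation}\label{eq:harnack}
U(gg')\leq K_{g'}U(g)\quad\text{for all }g,g'.
\end{equation}
If $U(e)=0$, then $U=0$ and we put $\W_t:=0$.

Otherwise we use the boundary argument for random walks that goes back to Doob, Snell and Williamson \cite{DSW}. On an auxiliary probability space with expectation $\mathbf E$, let $(G_k)$ be the Markov chain which starts at $e$ and moves from $g$ to $gg'$ with probability $U(gg')\hat\pi(\dd g')/U(g)$. By \eqref{eq:harmonic} and \eqref{eq:harnack}, $R_k(g):=U(G_kg)/U(G_k)$ is a bounded martingale for each $g$. Owing to the monotonicity properties, it converges almost surely for all $g$ simultaneously. The limit $R$ has these properties as well, and $\mathbf ER(g)=U(g)/U(e)$. Furthermore,
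\[
\mathbf E\int|R_k(gg')-R_k(g)R_k(g')|\,\hat\pi(\dd g')=\mathbf E|R_{k+1}(g)-R_k(g)|\longrightarrow0.
\]
By Fatou's lemma and continuity, the functions $y_n(t):=R(0,n,t)$ almost surely satisfy $y_0(1)=1$, $\int y_1\,\dd\pi\leq1$ and
\begin{equation}\label{eq:character}
y_{n+1}(ta)=y_n(t)\,y_1(a)\qquad(n\geq0,\ t>0,\ a\in\supp\pi).
\end{equation}

If $y_1(b)=0$, then $y_n=0$ for all $n\geq1$. Suppose $y_1(b)>0$. Then $y_0(ta/b)y_1(b)=y_0(t)y_1(a)$ by \eqref{eq:character}. Hence $y_0(ts)=y_0(t)y_0(s)$ for all $t>0$ when $s=a/b$, and thus for all $s\in\HH$. It follows that $y_0(t)=t^\theta h(t)$ for a unique $\theta\in[0,1]$ and an $\HH$-invariant function $h$ with $h(1)=1$. If $\HH=r^\Z$, monotonicity gives $1/r\leq h\leq r$. With $\lambda:=y_1(b)/b^\theta$ we obtain
\[
y_n(t)=\lambda^nt^\theta h(b^{-n}t),\qquad\lambda m(\theta)=\int y_1\,\dd\pi\leq1.
\]
So \eqref{eq:spectral} holds for $n\geq1$ with
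\begin{equation}\label{eq:def_W}
\W_t:=U(e)\,\mathbf E\big[h(t);\ y_1(b)>0,\ (\lambda,\theta)\in\cdot\,\big].
\end{equation}
There is no mass at $\theta=0$, since $\Phi_1(0+)=0$.

Fix $s\in\HH\setminus\{1\}$. The numbers
\[
\Phi_{n+1}(b^{n+1}s^lt)=\int(\lambda b^\theta)^n(s^\theta)^l\,\lambda(bt)^\theta\,\W_t(\dd\lambda,\dd\theta)\qquad(n,l\geq0)
\]
are the moments of a finite measure with bounded support in the plane. They determine $\W_t$, which is therefore unique and $\bT$-measurable.

Finally, let $\W_t'$ be the right-hand side of \eqref{eq:endogenous} formed from $\W_t$. Insert \eqref{eq:spectral} for $\Phi_{n+1}$ into \eqref{eq:cone} and use $T_i/b\in\HH$. This yields \eqref{eq:spectral} with $\W'$ in place of $\W$, now for all $n\geq0$. By uniqueness $\W'_t=\W_t$, which proves both \eqref{eq:endogenous} and the case $n=0$.

Conversely, for any endogenous measure $\W$, the functions $t\mapsto\int\lambda^nt^\theta\,\dd\W$ are Bernstein functions which vanish at $0$ and satisfy \eqref{eq:cone}. Theorem \ref{thm:disintegration} gives the last assertion.
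\end{proof}

\begin{corollary}\label{cor:liouville}
Assume \eqref{A1}, \eqref{A2} and $b\in\HH$, the last condition being automatic in the non-lattice case. If $(P_n)_{n\in\Z}$ is tight and $P_n=\Sm P_{n+1}$ for all $n\in\Z$, then all $P_n$ are equal. In particular, every periodic point of $\Sm$ is a fixed point.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:spectral} to $(P_{n-k})_{n\geq0}$ for each $k$. By uniqueness, $\Phi_n(t)=\int\lambda^nt^\theta\,\dd\W_t$ for all $n\in\Z$. Suppose that $\W_t(\lambda>1)>0$ with probability $\delta>0$ for some $t$. Then $\limsup_{n\to\infty}\psi_n(st)\leq1-\delta$ for every $s\in\HH$, however small, which contradicts tightness. The same argument with $n\to-\infty$ excludes $\lambda<1$.
\end{proof}

Thus, for non-lattice weights and under the very assumptions of \cite[Theorem 8.1]{AM}, formula \eqref{eq:AM} describes all tight two-sided orbits.

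\section{The support of the spectral measures}\label{sec:support}

Let $\D:=\{\theta\in(0,1]:m(\theta)<\infty\}$ and $\sigma(\theta):=m(\theta)^{1/\theta}$. The function $\sigma$ is lower semicontinuous, and $\sigma(0+)=\infty$ by \eqref{A1}. By \eqref{A2}, $\log m$ is strictly convex on the interval $\D$. So if $\D\neq\emptyset$, then $\sigma$ has a unique minimiser $\vartheta$ in $(0,1]$ and is strictly decreasing on
\[
\Theta:=\D\cap(0,\vartheta].
\]
If $\D=\emptyset$, put $\Theta:=\emptyset$. We shall need the condition that
\begin{equation}\tag{A3}\label{A3}
\D\text{ has no smallest element.}
\end{equation}
It holds, for example, whenever $\E N<\infty$.

\begin{theorem}\label{thm:support}
Under \eqref{A1}--\eqref{A3}, every endogenous measure is almost surely concentrated on the curve $\mathsf C:=\{(1/m(\theta),\theta):\theta\in\Theta\}$.
\end{theorem}

We first prove a moment bound. It uses embedded Galton--Watson processes in the manner of Biggins \cite{BigC}.

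\begin{lemma}\label{lem:moments}
Let $\beta>0$, and let $(A_i)_{i\geq1}$ be non-negative weights with branch weights $A(v)$ such that $\E\sum_{i:A_i>0}A_i^p>1$ for all $p\in[0,\beta]$. Let $\mathcal Y$ be a set of laws on $[0,\infty)$. Suppose that the sums $\sum_{|v|=n}A(v)Y(v)$ form a tight family, where $n\geq0$ and the $Y(v)$, $|v|=n$, are i.i.d.\ with a law from $\mathcal Y$ and independent of the $A(v)$, $|v|=n$. Then the moments of order $\beta$ of the laws in $\mathcal Y$ are bounded.
\end{lemma}

\begin{proof}
Discard all $A_i$ with $i>l$ or $A_i\notin[1/l,l]$. By monotone convergence and compactness, for large $l$ the remaining weights still satisfy $\Lambda(p):=\log\E\sum A_i^p>0$ on $[0,\beta]$. There is an $a>0$ with
\[
\inf_{p\geq0}\,(\Lambda(p)+ap)>a\beta.
\]
Indeed, take $a=-\Lambda'(\beta)$ if this is positive. Otherwise $\inf_{p\geq0}\Lambda(p)>0$, and any small $a$ will do.

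By the Cram\'er--Chernoff theorem, this infimum is the exponential growth rate of $c_k:=\E\#\{|v|=k:A(v)\geq e^{-ak}\}$. Fix $k$ with $c_k>e^{a\beta k}$. Repeating this selection of descendants every $k$ generations gives a Galton--Watson process with bounded offspring and mean $c_k>1$. By the Paley--Zygmund inequality there is a $\delta>0$ such that, for each $j$, with probability at least $\delta$ there are at least $c_k^j/2$ vertices with $|v|=jk$ and $A(v)\geq e^{-ajk}$.

Choose $x$ such that each of the sums in the lemma exceeds $x$ with probability at most $\delta/2$. For $Y$ with law in $\mathcal Y$ and $p_j:=\Prob(Y>xe^{ajk})$ we get $(1-p_j)^{c_k^j/2}\geq1/2$. Thus $p_j\leq2c_k^{-j}$, and the claim follows from $c_k>e^{a\beta k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Let $\W$ be an endogenous measure and $(\lambda_0,\theta_0)\in\mathsf E\setminus\mathsf C$. By the Lindel\"of property, it suffices to find a neighbourhood $B$ of this point with $\W(B)=0$ almost surely.

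\smallskip\noindent
\textsc{Step 1: Choice of $B$.}
Put $\kappa(q):=\lambda_0^qm(q\theta_0)$, so that $\kappa(1)\leq1$. There is a $q<1$ with $\kappa(q)<1$. If $\kappa(1)<1$, this follows from \eqref{A3} and continuity. If $\kappa(1)=1$, then $\theta_0>\vartheta$ and we take $q=\vartheta/\theta_0$.

Hence $\gamma:=\min\{q\geq0:\kappa(q)\leq1\}$ lies in $(0,1)$, and by convexity $\kappa<1$ immediately to the right of $\gamma$. By \eqref{A3}, $\kappa$ is finite on $[\gamma_0,1]$ for some $\gamma_0\in(0,\gamma)$. Choose first a small $\eta>0$ and then $\beta<\gamma$ close to $\gamma$, so that
\[
(1-\eta)\beta>\gamma_0\quad\text{and}\quad\kappa(q)<1\text{ for }q:=\eta+(1-\eta)\beta<1.
\]
For a compact neighbourhood $B$ of $(\lambda_0,\theta_0)$ in $(0,\infty)\times(0,1]$, let $\overline\chi(a)$ and $\underline\chi(a)$ be the maximum and the minimum of $\lambda a^\theta$ over $B$. If $B$ is small enough, then
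\[
\int\overline\chi^{\,q}\,\dd\pi<1,\qquad\int\overline\chi^{\,(1-\eta)\beta}\,\dd\pi<\infty,\qquad\int\underline\chi^{p}\,\dd\pi>1\quad(0\leq p\leq\beta).
\]
The first two statements follow from dominated convergence. The third follows from monotone convergence, lower semicontinuity in $p$ and compactness. By dominated convergence we can then fix $\delta,\varepsilon\in(0,1)$ with
\begin{equation}\label{eq:contraction}
\omega:=(1+\varepsilon)^{2\eta}\int(\overline\chi\vee\delta)^\eta\,\overline\chi^{\,(1-\eta)\beta}\,\dd\pi<1.
\end{equation}

\smallskip\noindent
\textsc{Step 2: The masses of the subtrees.}
Let $Y:=\W(B)$. As $Y\geq\sum_i\underline\chi(T_i)[Y]_i$, Lemma \ref{lem:moments} gives $\E Y^\beta<\infty$. For $|v|=n$ put
\[
Y_v:=\int_B\lambda^nL(v)^\theta\,\dd[\W]_v,\qquad f_v(s):=\E[1-e^{-sY_v}\,|\,\A_n].
\]
Then $Y_\varnothing=Y$ and $Y_v=\sum_iY_{vi}$. Each $f_v$ is non-decreasing and concave with $f_v(0)=0$. Since $[\W]_v$ and $[\W]_{vi}$ have the same law,
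\begin{equation}\label{eq:step}
f_{vi}(s)\leq f_v\big(s\,\overline\chi(T_i(v))\big).
\end{equation}
Let $\overline L(v)$ and $\overline L_\delta(v)$ be the branch weights formed from $\overline\chi(T_i)$ and $\overline\chi(T_i)\vee\delta$, $i\leq N$. Iterating \eqref{eq:step} yields
\begin{equation}\label{eq:apriori}
f_v(s)\leq\big(s\overline L(v)\big)^\beta\,\E Y^\beta.
\end{equation}
Since $\int\overline\chi^{\,q}\,\dd\pi<1$, it follows that $\sup_{|v|=n}f_v(s)\to0$ almost surely. Together with $\prod_{|v|=n}(1-f_v(s))\to e^{-sY}$, this gives
\begin{equation}\label{eq:linear}
\sum_{|v|=n}f_v(s)\to sY\quad\text{almost surely.}
\end{equation}
Moreover, if $D_n$ is an $\A_n$-measurable subset of generation $n$, then $\sum_{D_n}f_v(1)$ dominates $\E[1-\exp(-\sum_{D_n}Y_v)\,|\,\A_n]$. Therefore
\begin{equation}\label{eq:transfer}
\sum_{v\in D_n}f_v(1)\stackrel{\Prob}{\to}0\quad\text{implies}\quad\sum_{v\in D_n}Y_v\stackrel{\Prob}{\to}0.
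\end{equation}

\smallskip\noindent
\textsc{Step 3: Good and bad ancestors.}
By concavity, $f_v(\delta)/\delta\geq f_v(1)$. Call $v$ \emph{bad} if $f_v(\delta)/\delta>(1+\varepsilon)f_v(1)$. By \eqref{eq:linear},
\[
\varepsilon\sum_{|v|=n,\ v\text{ bad}}f_v(1)\leq\sum_{|v|=n}\big(f_v(\delta)/\delta-f_v(1)\big)\to0.
\]
So $Z_n:=\sum_{|v|=n,\ v\text{ bad}}Y_v\to0$ in probability by \eqref{eq:transfer}, and $\E Z_ne^{-Y}\to0$ because $Z_n\leq Y$. Let $k(v)$ be the number of bad strict ancestors of $v$, and define $\zeta>0$ by $\delta^{-\zeta}=1+\varepsilon$. Then
\[
\sum_{|v|=n,\ k(v)>\zeta n}Y_v\leq\frac1{\zeta n}\sum_{|v|=n}k(v)Y_v=\frac1{\zeta n}\sum_{j<n}Z_j\stackrel{\Prob}{\to}0.
\]

It remains to treat the vertices with $k(v)\leq\zeta n$. For $s\geq\delta$ we have $f_u(s)\leq sf_u(\delta)/\delta$. This is always at most $\delta^{-1}sf_u(1)$, and it is at most $(1+\varepsilon)sf_u(1)$ if $u$ is not bad. So \eqref{eq:step} gives $f_v(1)\leq(1+\varepsilon)^{2n}\overline L_\delta(v)$ for these vertices. Raise this bound to the power $\eta$ and \eqref{eq:apriori} to the power $1-\eta$, and multiply. By \eqref{eq:contraction},
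\[
\E\sum_{|v|=n,\ k(v)\leq\zeta n}f_v(1)\leq K\omega^n\to0.
\]
By \eqref{eq:transfer}, the total mass of these vertices also tends to $0$ in probability. Since $Y=\sum_{|v|=n}Y_v$ for all $n$, we conclude that $Y=0$.
\end{proof}

\section{Description of $\B(C,T)$}\label{sec:description}

Assume \eqref{A1}--\eqref{A3}, and write $\chi_\theta(v):=L(v)^\theta/m(\theta)^{|v|}$ for $\theta\in\Theta$. We use two known facts about the equation
\begin{equation}\label{eq:W_theta}
W=\sum_{i=1}^N\chi_\theta(i)[W]_i\quad\text{almost surely.}
\end{equation}

First, the weights $\chi_\theta(i)$ have characteristic exponent $1$, and by \eqref{A3} they satisfy $\E\sum_i\chi_\theta(i)^q<\infty$ for some $q<1$. In this situation, \cite[Proposition 2.1, Theorems 3.1 and 6.2]{ABM} state the following. A non-null, non-negative homogeneous fixed point for these weights is unique up to scaling, and it exists if $N<\infty$ almost surely. Whenever it exists, it is the law of a $\bT$-measurable solution $W\geq0$ to \eqref{eq:W_theta}, and such a $W$ is unique up to a constant factor. We call it a \emph{Seneta--Heyde limit}. Let $W_\vartheta$ be a Seneta--Heyde limit for $\theta=\vartheta$, and put $W_\vartheta:=0$ if there is none.

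Second, for $\theta\in\Theta\setminus\{\vartheta\}$ let $W_\theta:=\liminf_n\sum_{|v|=n}\chi_\theta(v)$. Here $\theta$ is an interior point of $\D$, and $\theta m'(\theta)/m(\theta)<\log m(\theta)$. By Biggins' theorem \cite{BigM,Lyons}, the martingale converges in mean to $W_\theta$, which then solves \eqref{eq:W_theta}, if $\sum_iT_i^\theta\in L\log L$. Otherwise $W_\theta=0$. Our last assumption is that
\begin{equation}\tag{A4}\label{A4}
\E\Big(\sum_{i\geq1}T_i^\theta\Big)\log^+\Big(\sum_{i\geq1}T_i^\theta\Big)<\infty\quad\text{for all }\theta\in\Theta\setminus\{\vartheta\}.
\end{equation}
Nothing is assumed at $\vartheta$, so the boundary case needs no further condition.

Let $\mathfrak P_\theta$ be the set of $\HH$-invariant functions $h$ with $h(1)=1$ for which $t^\theta h(t)$ is a Bernstein function. In the non-lattice case its only element is the constant $1$.

\begin{theorem}\label{thm:main}
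Assume \eqref{A1}--\eqref{A4} and $W^*<\infty$ almost surely. Then $\B(C,T)$ consists precisely of the sequences
\begin{equation}\label{eq:main}
\psi_n(t)=\E\exp\Big(-tW^*-\int_\Theta m(\theta)^{-n}\,t^\theta\,h_\theta(b^{-n}t)\,W_\theta\,\rho(\dd\theta)\Big),
\end{equation}
where $\rho$ is a $\sigma$-finite measure on $\Theta$ with $\int W_\theta\,\rho(\dd\theta)<\infty$ almost surely, and $h_\theta\in\mathfrak P_\theta$ depends measurably on $\theta$. The orbit determines $\rho$ and, $\rho$-almost everywhere, $h_\theta$, with the convention that $\rho(\{\vartheta\})=0$ if $W_\vartheta=0$.
\end{theorem}

Every finite measure $\rho$ is admissible. By Theorem \ref{thm:support}, we may regard endogenous measures as measures on $\Theta$. They are identified in the following lemma.

\begin{lemma}\label{lem:product}
Under \eqref{A1}--\eqref{A4}, every endogenous measure has the form $\W(\dd\theta)=W_\theta\,\rho(\dd\theta)$ with a deterministic $\sigma$-finite measure $\rho$.
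\end{lemma}

\begin{proof}
The mass $\W(\{\vartheta\})$ solves \eqref{eq:W_theta} with $\theta=\vartheta$, so it is a multiple of $W_\vartheta$. On the open interval $\Theta':=\Theta\setminus\{\vartheta\}$ put $\rho:=\E\W$ and $\rho_l:=\E[\W;Y\leq l]$, where $Y:=\W(\Theta)$. Let $A$ be a relatively compact Borel subset of $\Theta'$. For $|v|=n$,
\[
\chi_\theta(v)=\chi_\vartheta(v)^{\theta/\vartheta}\big(\sigma(\vartheta)/\sigma(\theta)\big)^{n\theta}.
\]
The non-negative martingale $\sum_{|v|=n}\chi_\vartheta(v)$ has bounded paths. Hence $\varepsilon_n:=\sup_{|v|=n,\,\theta\in A}\chi_\theta(v)\to0$ almost surely. By \eqref{eq:endogenous},
\[
\W(A)\geq\sum_{|v|=n}\1_{\{[Y]_v\leq l\}}\int_A\chi_\theta(v)\,[\W]_v(\dd\theta).
\]
Given $\A_n$, the summands are independent and bounded by $l\varepsilon_n$. Their sum has conditional mean $\mu_n:=\int_A\sum_{|v|=n}\chi_\theta(v)\,\rho_l(\dd\theta)$ and conditional variance at most $l\varepsilon_n\mu_n$. By \eqref{A4}, $\mu_n\to\int_AW_\theta\,\dd\rho_l$ in mean. Letting $n\to\infty$ and then $l\to\infty$, we find
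\begin{equation}\label{eq:lower}
\W(A)\geq\int_AW_\theta\,\rho(\dd\theta)\quad\text{almost surely.}
\end{equation}
In particular, $\int_A\E[W_\theta e^{-Y}]\,\rho(\dd\theta)\leq\E Ye^{-Y}\leq1$. The integrand is strictly positive, so $\rho$ is $\sigma$-finite. If $\rho(A)<\infty$, both sides of \eqref{eq:lower} have the same finite mean and therefore agree almost surely. Countably many such sets $A$ determine the two measures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The integral in \eqref{eq:main} is a Bernstein function of $t$ which vanishes at $0$. It satisfies \eqref{eq:cone}, by \eqref{eq:W_theta} and because $T_i/b\in\HH$. So it is the exponent of a backward orbit. The uniqueness assertion follows from Theorems \ref{thm:disintegration} and \ref{thm:spectral}.

Conversely, let $\Phi$ be the exponent of a backward orbit. We may assume $\Theta\neq\emptyset$, since otherwise $\mathsf E=\emptyset$ and $\Phi=0$. By Theorem \ref{thm:spectral} and Lemma \ref{lem:product}, \eqref{eq:spectral} holds with $\lambda=1/m(\theta)$ and $\W_t=W_\theta\,\rho^{(t)}(\dd\theta)$. In the non-lattice case this completes the proof.

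In the lattice case we first show that $\Phi_n$ is a Bernstein function. The functions $\varphi_n:=\E e^{-\Phi_n}$ are Laplace transforms. From
\[
\Phi_k(t)\leq K\int\big(t\sigma(\vartheta)^{-k}\big)^\theta\,\W_1(\dd\theta)
\]
we see that $\varphi_k(t)\to1$ uniformly as $t\sigma(\vartheta)^{-k}\to0$. Also, $\sup_{|v|=k}L(v)\sigma(\vartheta)^{-k}\to0$ almost surely by \cite[Theorem 3]{BigL}. Hence \eqref{eq:Phi_limit}, applied with $C=0$, gives $\Phi_n(t)=\lim_k\sum_{|v|=k}(1-\varphi_{n+k}(tL(v)))$, a limit of Bernstein functions.

A continuous function $u\geq0$ is a Bernstein function iff
\[
\sum_{l=0}^k(-1)^{l+1}\binom klu\big(t(1+ls)\big)\geq0\quad\text{for all }k\geq1,\ t>0\text{ and rational }s>0.
\]
By Lemma \ref{lem:invariance}, these inequalities pass from $\Phi$ to the functions $U(j,n,\cdot)$ in the proof of Theorem \ref{thm:spectral}, and from there to $y_0$. Thus the function $h$ in \eqref{eq:def_W} belongs to $\mathfrak P_\theta$.

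Let $h_\theta$ be the conditional mean of $h$ given $\theta$ under the finite measure $\E\big[U(e)e^{-U(e)}\mathbf E[\,\cdot\,;y_1(b)>0]\big]$. As a mixture of elements of $\mathfrak P_\theta$, it lies in $\mathfrak P_\theta$. By \eqref{eq:def_W},
\[
\E\big[e^{-U(e)}\W_t(\dd\theta)\big]=h_\theta(t)\,\E\big[e^{-U(e)}\W_1(\dd\theta)\big].
\]
This means that $\rho^{(t)}=h_\theta(t)\rho^{(1)}$, which is \eqref{eq:main} with $\rho=\rho^{(1)}$.
\end{proof}

The orbit \eqref{eq:main} is constant iff $m(\theta)=1$ and $h_\theta(b\,\cdot)=h_\theta$ for $\rho$-almost all $\theta$. The only point of $\Theta$ where $m$ can equal $1$ is the characteristic exponent. This recovers the form of the fixed points found in \cite{AM}.

\section{Necessity of the assumptions}\label{sec:necessity}

For finite $N$, conditions \eqref{A3} and \eqref{A4} are necessary for the conclusion of Theorem \ref{thm:main}.

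\begin{proposition}\label{prop:necessary}
Assume \eqref{A1}, \eqref{A2} and that $N$ and $W^*$ are almost surely finite.
\begin{itemize}
\item[(a)] If \eqref{A3} fails, there is a backward orbit whose spectral measures are non-null and give no mass to $\mathsf C$.
\item[(b)] If \eqref{A3} holds and \eqref{A4} fails, there is a backward orbit which is not of the form \eqref{eq:main}.
\end{itemize}
\end{proposition}

\begin{proof}
Let $c>0$ be such that $c^\theta m(\theta)\leq1$ for some $\theta\in(0,1]$. Since $N<\infty$, Liu's theorem \cite[Theorem 1.1]{Liu} provides a non-trivial homogeneous fixed point $\varphi$ for the weights $cT$. Then $(\varphi(c^n\cdot))_{n\geq0}\in\B(0,T)$. Its exponent $\Phi\neq0$ is also the exponent of an element of $\B(C,T)$.

By \eqref{eq:Phi_limit}, $\Phi_{n+k}(t)=\Phi_n(c^kt)$. Uniqueness in Theorem \ref{thm:spectral} gives $\lambda^k\W_{b^{-k}}=c^{k\theta}\W_{c^k}$ for all $k$. As the $\W_t$ are uniformly comparable, they are concentrated on $\{\lambda=c^\theta\}$. This set meets $\mathsf C$ only where $\sigma(\theta)=1/c$.

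For (a), take $c<1/\sigma(\min\D)$, so that there is no such point. For (b), take $c=1/\sigma(\theta)$ with a $\theta$ at which \eqref{A4} fails. By Theorem \ref{thm:support} the spectral measures then sit at $\theta$, whereas $W_\theta=0$.
\end{proof}

Part (b) suggests a remedy: drop \eqref{A4} and use Seneta--Heyde limits for every $\theta$. This works for fixed points, by \cite[Theorem 8.1]{AM}. It fails for backward orbits.

\begin{theorem}\label{thm:singular}
There are non-lattice weights with $1<\E N<\infty$ and $T_1,\ldots,T_N\in[1,2]$ which admit a non-null endogenous measure $\W$ that is almost surely singular to an independent copy of itself. In particular, $\W$ is not of the form $V_\theta\,\rho(\dd\theta)$ for any measurable process $(V_\theta)$ and any deterministic $\sigma$-finite measure $\rho$.
\end{theorem}

The construction exploits the failure of local convexity for convergence in probability. Step 2 below is reminiscent of the needle points of Roberts \cite{Rob}.

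\begin{proof}
Let $T_i:=\xi_i\1_{\{i\leq N\}}$, where the $\xi_i$ are i.i.d.\ uniform on $[1,2]$ and independent of $N$. For integers $8<N_1<N_2<\ldots$ to be chosen, let
\[
\Prob(N=8)=\tfrac12,\qquad\Prob(N=N_j)=2^{-j}/N_j\quad(j\geq1),
\]
and let $N=0$ otherwise. Whatever the $N_j$ are, $m(\theta)=5\,\E\xi_1^\theta$. Since $\theta m'(\theta)/m(\theta)\leq\log2<\log m(\theta)$ on $(0,1]$, we have $\Theta=(0,1]$.

Fix $c<1$ larger than the extinction probability for the offspring law $\frac12(\delta_0+\delta_8)$. Let $V_\theta$ be the Seneta--Heyde limit with $\E e^{-V_\theta}=c$, and let $\varphi_\theta$ be its Laplace transform. This normalisation is possible because $\Prob(V_\theta=0)$ is the extinction probability.

We shall use the following compactness argument. Any sequence of Laplace transforms with value $c$ at $1$ has a subsequence that converges on $(0,\infty)$. Suppose that the limit $\varphi$ solves the homogeneous fixed-point equation for a model with $N<\infty$ and $\Prob(N=8)=1/2$. Then $\varphi(0+)\geq c$ is a fixed point of the offspring generating function, so $\varphi(0+)=1$. Hence $\varphi$ is the transform of a proper, non-null fixed point.

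\smallskip\noindent
\textsc{Step 1: Choice of the $N_j$.}
Let $(I_j)$ list the open subintervals of $(0,1)$ with rational endpoints, each infinitely often. We choose the $N_j$ so that for every $j$ there are $M\in\N$ and $\theta_1,\ldots,\theta_M\in I_j$ with
\begin{equation}\label{eq:needle}
\E\exp\Big(-\frac1{jM}\sum_{l=1}^MV_{\theta_l}\Big)<c.
\end{equation}

Suppose that $N_1,\ldots,N_{j-1}$ have been chosen. A tilde refers to the model in which the values $N_j,N_{j+1},\ldots$ of $N$ are replaced by $0$. This model has bounded offspring and does not depend on the remaining choices. As $\tilde m<m$, its weights $\chi_\theta(i)=T_i^\theta/m(\theta)$ have a characteristic exponent $\alpha(\theta)<1$, with negative derivative there. By \eqref{eq:AM}, the only fixed point for these weights with value $c$ at $1$ is
\[
\tilde\varphi_\theta(t)=\tilde\E\exp\big(-t^{\alpha(\theta)}\tilde V_\theta\big),
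\]
where $\tilde V_\theta$ is the multiple of $\lim_n\sum_{|v|=n}\chi_\theta(v)^{\alpha(\theta)}$ with $\tilde\E e^{-\tilde V_\theta}=c$.

Pick $\alpha_0<1$ such that $\alpha(\theta)\leq\alpha_0$ for infinitely many $\theta\in I_j$. Choose $M$ so large that $Ms^{\alpha_0}>1$ for $s:=1/(jM)$, and take $M$ distinct such points $\theta_l$. The numbers $\beta_l:=\alpha(\theta_l)\theta_l$ satisfy $\tilde m(\beta_l)^{1/\beta_l}=\sigma(\theta_l)$, so they are distinct too. In the tilde model put $x_l(v):=1-\tilde\varphi_{\theta_l}(s\chi_{\theta_l}(v))$. Then
\[
x_l(v)\leq K\frac{L(v)^{\beta_l}}{\tilde m(\beta_l)^{|v|}},\qquad\sum_{|v|=n}x_l(v)\to s^{\alpha(\theta_l)}\tilde V_{\theta_l}\quad\text{almost surely.}
\]
For $l\neq l'$, strict convexity of $\log\tilde m$ gives $\tilde\E\sum_{|v|=n}\sqrt{x_l(v)x_{l'}(v)}\to0$. Since $\max_lx_l\geq\sum_lx_l-\sum_{l<l'}\sqrt{x_lx_{l'}}$, we obtain with Jensen's inequality
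\begin{align*}
\limsup_{n\to\infty}\tilde\E\prod_{|v|=n}\min_l\tilde\varphi_{\theta_l}(s\chi_{\theta_l}(v))
&\leq\tilde\E\exp\Big(-s^{\alpha_0}\sum_l\tilde V_{\theta_l}\Big)\\
&\leq\frac1M\sum_l\tilde\E\exp\big(-Ms^{\alpha_0}\tilde V_{\theta_l}\big)<c.
\end{align*}
Fix an $n$ for which the expectation on the left is less than $c$.

In the full model, conditioning on $\A_n$ bounds the left-hand side of \eqref{eq:needle} by
\[
\E\prod_{|v|=n}\min_l\varphi_{\theta_l}(s\chi_{\theta_l}(v)).
\]
Let $N_j\to\infty$, with the later values varying arbitrarily. The law of the first $n$ generations converges in total variation to that of the tilde model, and $\varphi_{\theta_l}\to\tilde\varphi_{\theta_l}$ by the compactness argument. So for $N_j$ large enough, \eqref{eq:needle} holds regardless of the later choices.

\smallskip\noindent
\textsc{Step 2: Approximating $V_\theta$ with small total weight.}
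Fix $\theta\in(0,1)$. By \eqref{eq:needle}, there are finitely supported measures $\nu_k$ on $(0,1)\cap(\theta-1/k,\theta+1/k)$, of total mass at most $1/k$, such that $Z_k:=\int V_{\theta'}\,\nu_k(\dd\theta')$ satisfies $\E e^{-Z_k}=c$. We claim that $Z_k\to V_\theta$ in probability.

By \eqref{eq:W_theta}, $Z_k$ agrees with $\sum_{|v|=n}\chi_\theta(v)[Z_k]_v$ up to a factor between $e^{-Kn/k}$ and $e^{Kn/k}$. Taking $n=1$, the compactness argument and uniqueness show that the Laplace transform of $Z_k$ tends to $\varphi_\theta$. For general $n$ we then get
\[
\E[e^{-Z_k}\,|\,\A_n]\to\prod_{|v|=n}\varphi_\theta(\chi_\theta(v))=\E[e^{-V_\theta}\,|\,\A_n].
\]
So $e^{-Z_k}\to e^{-V_\theta}$ weakly in $L^2$. The norms converge as well, which proves the claim.

The same reasoning shows that $\varphi_\theta$ is continuous in $\theta$. Hence the $V_\theta$, $\theta\in I$, are tight for a small compact interval $I$ around $1/2$. Lemma \ref{lem:moments}, applied to the weights $\min_{\theta\in I}\chi_\theta(i)$, gives
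\begin{equation}\label{eq:half}
\sup_{\theta\in I}\E V_\theta^{1/2}<\infty.
\end{equation}

\smallskip\noindent
\textsc{Step 3: Iteration.}
Fix $\varepsilon>0$. We define finitely supported measures $\rho_k$, starting from $\rho_0:=\delta_{1/2}$, and write $\W^k:=V_\theta\,\rho_k(\dd\theta)$. Surround the atoms of $\rho_k$ by a family $\mathcal J_k$ of disjoint closed intervals of length at most $2^{-k}$. Each of them is to contain one atom in its interior and to lie in an interval of the previous stage (in $I$ if $k=0$). By Step 2, we can replace each atom by a measure in the interior of its interval so that $\rho_{k+1}(I)\leq2^{-k}$ and
\[
\Prob\Big(\sum_{J\in\mathcal J_k}|\W^{k+1}(J)-\W^k(J)|>\varepsilon2^{-k}\Big)\leq\varepsilon2^{-k}.
\]
By the Borel--Cantelli lemma, $\W^k$ almost surely converges weakly to a measure $\W$ that is carried by $\bigcup\mathcal J_k$ for every $k$, and $\sum_{J\in\mathcal J_k}|\W(J)-\W^k(J)|\to0$. For small $\varepsilon$ this measure is non-null. It is endogenous because each $\W^k$ is and $N<\infty$.

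Let primes denote an independent copy. The total mass of $\W\wedge\W'$ is at most $\liminf_k\int V_\theta\wedge V_\theta'\,\rho_k(\dd\theta)$. This has mean zero, by Fatou's lemma, \eqref{eq:half} and $\rho_k(I)\to0$. On the other hand, a non-null random measure with a density with respect to a deterministic measure has $\E(\W\wedge\W')\neq0$ by Fubini's theorem.
\end{proof}

\section{Applications}\label{sec:applications}

We now take up the examples of the introduction. Throughout this section \eqref{A1} and \eqref{A2} hold and $N<\infty$ almost surely, so that $\Sm$ is weakly continuous.

\begin{example}[Limit laws of recursions on trees]
Suppose that $\Sm^nQ_n\to P$ along a subsequence. Since $\Prob(T_1>0)>0$, a family of laws is tight whenever its image under $\Sm$ is. So along a further subsequence, $\Sm^{n-k}Q_n$ converges for each $k$ to a limit $P_k$, and $(P_k)$ is a backward orbit with $P_0=P$. Conversely, $P_0=\Sm^nP_n$ for every backward orbit. Under the assumptions of Theorem \ref{thm:main}, the limit laws in Example \ref{ex:limits} are therefore exactly those given by \eqref{eq:main} with $n=0$.
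\end{example}

\begin{example}[Cycles and domains of attraction]\label{ex:attraction}
Let the weights be non-lattice. If $(\Sm^nP)$ is tight, a diagonal argument embeds each of its limit points in a tight two-sided orbit. By Corollary \ref{cor:liouville}, \emph{all limit points are fixed points}. No moment assumption is needed for this.

Under a moment condition the domains of attraction can be determined exactly. Suppose that $W^*<\infty$, that there is a characteristic exponent $\alpha$, and that
\[
\E\Big(\sum_iT_i^\beta\Big)^p<\infty,\qquad m(p\beta)<1\qquad\text{for some }0<\beta<\alpha,\ 1<p\leq2.
\]
Let $W_\alpha$ be the limit of the additive martingale, which then has mean one. For a Laplace transform $\psi$ put $u_n:=\E\sum_{|v|=n}(1-\psi(L(v)))$. \emph{The orbit $(\Sm^n\psi)$ is tight iff $(u_n)$ is bounded, and in that case}
\begin{equation}\label{eq:attraction}
\Sm^n\psi(t)-\E\exp(-tW^*-u_nt^\alpha W_\alpha)\to0\qquad(t\geq0).
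\end{equation}
In particular, the orbit converges to the fixed point \eqref{eq:AM} iff $u_n\to h$. Sufficient conditions for convergence go back to \cite{DL}; for the Fisher--KPP analogue, see Bramson \cite{Bram}.

To prove this, let $\Sm_0$ be the transform with $C=0$, put $f_n:=1-\Sm_0^n\psi$, and write $\Pi f(t):=\int f(ta)\,\pi(\dd a)$. As $W^*<\infty$, the orbit under $\Sm$ is tight iff the orbit under $\Sm_0$ is. We have $f_{n+1}\leq\Pi f_n$ and $u_n=\Pi^nf_0(1)$, whence
\[
u_{n+k}\geq f_n(t)\,\E\#\{|v|=k:L(v)\geq t\}.
\]
The expectation tends to $(\E N)^k$ as $t\downarrow0$, so boundedness of $(u_n)$ implies tightness.

Conversely, assume tightness. Lemma \ref{lem:moments} gives $f_n(t)\leq Kt^\beta$ for all $n$. Since $x-1+e^{-x}\leq x^p$,
\[
0\leq\Pi f_n(t)-f_{n+1}(t)\leq\E\Big(\sum_if_n(tT_i)\Big)^p\leq Kt^{p\beta}.
\]
Telescoping yields
\begin{equation}\label{eq:telescope}
0\leq u_n-\Pi^kf_{n-k}(1)\leq Km(p\beta)^k\qquad(0\leq k\leq n),
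\end{equation}
and the case $k=0$ shows that $(u_n)$ is bounded.

By Corollary \ref{cor:liouville} and \eqref{eq:AM}, any subsequence has a further one along which, for every $k$, $f_{n-k}(t)\to f(t):=1-\E\exp(-ht^\alpha W_\alpha)$, with $h$ independent of $k$. Dominated convergence gives $\Pi^kf_{n-k}(1)\to\Pi^kf(1)$. Moreover, $\Pi^kf(1)\to h$ as $k\to\infty$, because $|f(t)-ht^\alpha|\leq\varepsilon t^\alpha+K_\varepsilon t^{p\beta}$ for each $\varepsilon>0$. So $u_n\to h$ along this subsequence, by \eqref{eq:telescope}. Finally,
\[
\Big|\Sm^n\psi(t)-\E\,e^{-tW_k^*}\prod_{|v|=k}\big(1-f_{n-k}(tL(v))\big)\Big|\leq\E\big(e^{-tW_k^*}-e^{-tW^*}\big).
\]
Letting $n\to\infty$ along the subsequence and then $k\to\infty$ proves \eqref{eq:attraction}.
\end{example}

\begin{example}[Splitting in two]\label{ex:split2}
Let $C=0$ and $T=(\xi,1-\xi,0,\ldots)$ with $\xi$ uniform on $(0,1)$. Then $m(\theta)=2/(1+\theta)$, $\Theta=(0,1]$, and we may take $W_1=1$. Since $m(2\theta)<m(\theta)^2$ on $[0,1]$, the $W_\theta$ are bounded in $L^2$. By the Paley--Zygmund inequality, $\int W_\theta\,\dd\rho<\infty$ almost surely only if $\rho$ is finite. The backward orbits are therefore
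\[
\psi_n(t)=\E\exp\Big(-\int_{(0,1]}\Big(\frac{1+\theta}2\Big)^nt^\theta\,W_\theta\,\rho(\dd\theta)\Big)
\]
with $\rho$ an arbitrary finite measure. The fixed points are the same as for equal splitting. But the arbitrary L\'evy measure of Example \ref{ex:split} has been replaced by a random superposition of stable ones.
\end{example}

\section{Concluding remarks}\label{sec:remarks}

Formula \eqref{eq:intro_main} cannot hold without hypotheses. Under \eqref{A1} and \eqref{A2} alone, the correct statement is Theorem \ref{thm:spectral}. For finite $N$, the spectrum always lies on the curve $\mathsf C$ iff \eqref{A3} holds, and the spectral measures are then always given by the $W_\theta$ iff \eqref{A4} holds. Unlike the conditions of \cite{AM}, these involve a whole interval of exponents, because each exponent contributes solutions.

Three questions are left open. First, we have not found the weakest moment condition under which \eqref{eq:main} is valid with Seneta--Heyde limits; Theorem \ref{thm:singular} only shows that some condition is needed. Second, the requirement $\int W_\theta\,\dd\rho<\infty$ has been made explicit only in Example \ref{ex:split2}. Third, the criterion \eqref{eq:attraction} does not cover the boundary case, although the limit points of tight orbits are fixed points there too.

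\end{document}
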